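# Online Relaxation and Inertia at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fixed-point method that tunes its relaxation and inertia online and needs no constant of the problem. Its iterates converge for every nonexpansive operator with a fixed point, and its residual has the optimal order $1/k$. When the operator is the gradient of a convex function and contracts with an unknown factor $\lambda$, the error after $k$ evaluations is at most $C(1-\sqrt{1-\lambda})^k$ times the initial one. The constant $C$ is the same for all $\lambda$, all $k$ and all dimensions. Up to this constant, no deterministic method does better, even if it knows $\lambda$.

**Keywords.** Fixed-point iterations, Relaxation, Inertia, Adaptive acceleration, Oracle complexity.

## 1. Introduction

Many optimization algorithms repeat one operation $\mathsf T$ until it leaves the iterate unchanged. Gradient descent, the proximal point method and ADMM are of this kind, with $\mathsf T$ an averaged operator [3]. Two inexpensive corrections are commonly added to the output $x_k=\mathsf T(y_k)$ before the next evaluation.

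▪ *Relaxation* prolongs the step just taken, by a multiple of $x_k-y_k$.

▪ *Inertia* follows the motion of the outputs, by a multiple of $x_k-x_{k-1}$.

The right multiples depend on quantities that are seldom known. For affine operators with eigenvalues in $[0,\lambda]$, Iutzeler and Hendrickx [8] computed the best constant inertia and its rate
$$\nu(\lambda)=1-\sqrt{1-\lambda}.$$
They then built three online methods, ORM, OIM and OAIM, on a running estimate of $\lambda$. Their main theorems state that these methods converge for every averaged operator with a fixed point. For the two inertial methods, convergence of the iterates is proved when the fixed point is unique. No rate is proved.

The rates to aim for have since been identified. For nonexpansive operators, the optimal residual is of order $1/k$ [13, 19]. For $L$-smooth, $\mu$-strongly convex minimization with $\kappa=L/\mu$, the optimal rate is $1-1/\sqrt\kappa=\nu(1-1/\kappa)$ [6]. It is attained by the triple momentum method [25], by ITEM [22] and by their proximal versions [24], all of which need $\mu$.

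Without $\mu$, the best restart schemes reach accuracy $\varepsilon$ in $O(\sqrt\kappa\log(1/\varepsilon))$ evaluations [7, 12, 14, 17, 20, 27]. Their guarantees lose at least a constant factor in the exponent; see also [1]. Alternatives to restarts use the optimal value [2], accelerate locally [5], or use subspace minimization [10]. See also [11] for a recent restart-free scheme and [23] for parameter-free schemes on contractions. Several of these works allow composite objectives or an unknown $L$, which we do not. To our knowledge, none of them attains the rate $1-1/\sqrt\kappa$, even asymptotically.

**Contributions.** We construct an online method, different from those of [8], and prove two things about it (Theorem 6).

First, its iterates converge for every nonexpansive operator with a fixed point, unique or not, and its residual has the optimal order.

Second, on the cyclically monotone operators defined below, it has the minimax error up to a universal factor, for all $\lambda\in(0,1)$ and all $k$ at once. For strongly convex minimization, this means $\sqrt\kappa\,(\ln(1/\varepsilon)+O(1))$ gradient evaluations without knowing $\mu$.

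The underlying iteration is that of [25], and lowering an estimate when a progress test fails goes back to [14, 17]. The new point is a test sharp enough that the estimate never falls below the true value and can be updated indefinitely at a bounded total cost.

Section 2 fixes the operator classes and recalls known results. Section 3 introduces the iteration and an observable potential. Section 4 presents the method and the main theorem, and Section 5 applies it to optimization algorithms. Two technical proofs are deferred to the appendices.

## 2. Fixed-point Iterations

### 2.1. Nonexpansive operators

Throughout, $\mathsf T:\mathbb R^N\to\mathbb R^N$ is nonexpansive and $\operatorname{fix}\mathsf T\neq\emptyset$. This covers $\alpha$-averaged operators for every $\alpha$. The residual $\mathsf G=\mathsf I-\mathsf T$ is monotone. We fix a starting point $x_0$, call $\bar x$ its projection onto $\operatorname{fix}\mathsf T$, and set $R=\|x_0-\bar x\|$.

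**Lemma 1** (Halpern iteration [13, 26]). *Let $h_0=x_0$ and $h_{n+1}=\frac1{n+2}x_0+\frac{n+1}{n+2}\mathsf T(h_n)$. Then $h_n\to\bar x$, $\|h_n-\bar x\|\le R$ and $\|\mathsf G(h_n)\|\le 2R/(n+1)$.*

### 2.2. Cyclically monotone operators and their optimal rate

For $\lambda\in(0,1]$, let $\mathcal P_\lambda$ be the set of $\lambda$-Lipschitz operators of the form $\mathsf T=\nabla\Phi$ with $\Phi$ convex. We use two standard descriptions of such an operator [3].

- $\mathsf T=\mathsf I-\nabla f$, where $f=\frac12\|\cdot\|^2-\Phi$ is $1$-smooth and $(1-\lambda)$-strongly convex.
- $\mathsf T=\operatorname{prox}_\varphi$, where $\varphi=\Phi^*-\frac12\|\cdot\|^2$ is $(1/\lambda-1)$-strongly convex. Thus $\mathsf G(y)\in\partial\varphi(\mathsf T(y))$, and $f$ is the Moreau envelope of $\varphi$.

For $\lambda<1$ the fixed point is unique, and we denote it by $x^\star$.

**Lemma 2** (Lower bound [6, 22]). *Let $\lambda\in(0,1)$ and $N\ge2k+1$. On $\mathcal P_\lambda$, every deterministic method using $k$ evaluations of $\mathsf T$ has worst-case error at least $\nu(\lambda)^kR$, even if it knows $\lambda$.*

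Indeed, with $q=1-\lambda$, these works show that the minimax error is $R/\sqrt{1+qA_k}$, where $A_0=0$ and
$$(1-q)^2A_{k+1}=(1+q)A_k+2+2\sqrt{(1+A_k)(1+qA_k)}.$$
This recursion gives $1+qA_{k+1}\le(1+qA_k)/(1-\sqrt q)^2$.

### 2.3. A verifiable starting point

Let $F$ be convex and $L$-smooth. In $n$ steps from $h$, the fast gradient method [4, 15] finds $y'$ with $F(y')-\min F\le 2L\operatorname{dist}(h,\operatorname{argmin}F)^2/(n+1)^2$. In $n$ steps from $y'$, OGM-G [9] finds $y$ with $\|\nabla F(y)\|^2\le4L(F(y')-\min F)/(n+1)^2$. Both methods have fixed coefficients and use only gradients. Their concatenation appears in [18].

For an integer $\tau\ge1$, let $\mathsf S_\tau(h)$ be the output of this concatenation with $n=4\tau$ and $L=1+\tau^{-2}$, and with $\mathsf G+\tau^{-2}(\cdot-h)$ in place of $\nabla F$. It is defined for any $\mathsf T$ and costs $8\tau$ evaluations. We check it with a relative error criterion of the type introduced in [21]:
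$$\|\tau^2\mathsf G(y)+y-h\|\le\tfrac12\|y-h\|. \tag{1}$$

**Lemma 3.** *i) If (1) holds, then $\|y-h\|$ and $\tau^2\|\mathsf G(y)\|$ are at most $5\operatorname{dist}(h,\operatorname{fix}\mathsf T)$.*

*ii) If $\mathsf T\in\mathcal P_1$, then $y=\mathsf S_\tau(h)$ satisfies (1).*

*Proof.* i) Put $d=\|y-h\|$. By (1), $\tau^2\|\mathsf G(y)\|\le3d/2$ and $\langle\tau^2\mathsf G(y),y-h\rangle\le-d^2/2$. For any fixed point $u$, monotonicity gives
$$0\le\langle\tau^2\mathsf G(y),y-u\rangle\le-\tfrac12d^2+\tfrac32d\,\|h-u\|.$$
Hence $d\le3\|h-u\|$.

ii) Let $p$ minimize $F=f+\|\cdot-h\|^2/(2\tau^2)$. Strong convexity and the two bounds above give
$$\|y-p\|\le\tau^2\|\nabla F(y)\|\le\frac{\sqrt8\,(\tau^2+1)}{(4\tau+1)^2}\|h-p\|\le\tfrac13\|h-p\|.$$
So $\|y-h\|\ge\frac23\|h-p\|$, and (1) follows. ∎

## 3. Relaxation and Inertia

### 3.1. The iteration

We index the coefficients by an exponent $a>0$, which stands for the target rate $e^{-a}$:
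$$\rho_a=e^{-a},\qquad s_a=1-\rho_a,\qquad \beta_a=\frac{\rho_a^2}{2-\rho_a},\qquad c_a=\frac{2s_a}{2-\rho_a}.$$
These satisfy $\beta_a\le\rho_a$, $1-\beta_a\le3s_a$, $s_a\le\min(a,c_a)$, $c_a\le2s_a$ and $1-c_a\le\rho_a$.

Given a starting index $\tau$, a point $y_\tau$ and exponents $(a_t)$, we set $v_\tau=0$ and iterate
$$x_t=\mathsf T(y_t),\qquad y_{t+1}=x_t+v_t,\qquad v_t=\beta_{a_t}(x_t-x_{t-1})+\rho_{a_t}(x_t-y_t)\quad(t>\tau). \tag{2}$$
The first term of $v_t$ is inertia and the second is relaxation. With the constant exponent $-\ln\nu(\lambda)$, this is the triple momentum recursion [25].

Write $g_t=y_t-x_t$ and $d_t=x_t-x_{t-1}$. Set $r_\tau=\|g_\tau\|$ and $r_t=\|g_t\|+\|d_t\|$ for $t>\tau$. Then, for $t>\tau$,
$$v_{t-1}=d_t+g_t,\qquad v_t=d_t-g_t+O(s_{a_t}r_t),\qquad \|v_{t-1}\|\le r_t,\qquad\|v_t\|\le\rho_{a_t}r_t. \tag{3}$$
Consequently,
$$2g_t=v_{t-1}-v_t+O(s_{a_t}r_t),\qquad 4\langle g_t,d_t\rangle=\|v_{t-1}\|^2-\|v_t\|^2+O(s_{a_t}r_t^2). \tag{4}$$

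### 3.2. An observable potential

The usual potential of the triple momentum method [1] involves the solution and function values. We replace the solution by a later iterate, as in the analysis of [9], and function values by sums along the trajectory. For $\tau\le j\le n$, define
$$U_a(j,n)=\|v_j\|^2+2c_a\langle v_j,x_j-x_n\rangle+\frac{c_a^2}2\Big(\|x_j-x_n\|^2+\sum_{l=j+1}^n\|d_l\|^2\Big)-4(1-c_a)\sum_{l=j+1}^n\langle g_l,d_l\rangle. \tag{5}$$

**Lemma 4.** *Let $\mathsf T\in\mathcal P_\lambda$ with $\lambda<1$, and let $b=-\ln\nu(\lambda)$. For $\tau<l\le n$, put $\hat v_l=\beta_bd_l-\rho_bg_l$, and let $\hat U(l,n)$ be $U_b(l,n)$ with $v_l$ replaced by $\hat v_l$. Whatever the exponents used in (2),*
$$\hat U(l,n)\le\rho_b^2\,U_b(l-1,n).$$
*Moreover, $U_b(\tau,n)\le4\rho_b\|g_\tau\|\,\|x_\tau-x_n\|$ for all $n\ge\tau$.*

*Proof.* Drop the subscript $b$ and place the origin at $x_n$. Since $\lambda=\rho(2-\rho)$, we have $4(1-c)(1/\lambda-1)=c^2$. Hence $\psi=4(1-c)\varphi-\frac{c^2}2\|\cdot\|^2$ is convex, and
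$$p_l=4(1-c)g_l-c^2x_l\in\partial\psi(x_l).$$
Put $z_l=v_l+cx_l$, $\hat z_l=\hat v_l+cx_l$ and $F_l=-\sum_{i=l+1}^n\langle p_i,d_i\rangle$. Expanding gives $U(l,n)=\|z_l\|^2+F_l$. By convexity,
$$F_l\le\psi(x_l)-\psi(x_n)\le\langle p_l,x_l\rangle. \tag{6}$$
Using $v_{l-1}=d_l+g_l$, $\beta+\rho=2\rho/(2-\rho)$ and $\rho-\beta=\rho c$, we find
$$\hat z_l-\rho z_{l-1}=-\frac{2-\rho}2\,p_l,\qquad \hat z_l+\rho z_{l-1}=\frac2{2-\rho}\,(x_l-\rho^2x_{l-1}).$$
Take the inner product of these identities and use $F_{l-1}=F_l-\langle p_l,d_l\rangle$. This gives
$$\hat U(l,n)-\rho^2U(l-1,n)=(1-\rho^2)\big(F_l-\langle p_l,x_l\rangle\big)\le0.$$
Finally, $v_\tau=0$ and (6) give $U(\tau,n)\le4(1-c)\langle g_\tau,x_\tau\rangle$. ∎

## 4. Online Acceleration at the Optimal Rate

The method has two numerical constants, a small $\theta>0$ and a large integer $W$, both fixed in Appendix A. It works in three steps:

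i) find a starting point and an amplitude $D$;

ii) run (2) with the largest exponent compatible with the progress observed so far;

iii) if that exponent becomes too small, start again on a longer time scale.

### 4.1. Tuning the exponent

Progress is compared with the envelope
$$e(a,t)=D\,s_a^2\exp\Big(-at-\frac1{at}\Big).$$
When $at\ge5$, we have $\partial_a\ln e\le2/a-t+1/(a^2t)\le-t/2$. Hence, for $a'\ge a\ge5/t$ and $n\ge0$,
$$e(a',t)\le e(a,t)\,e^{-(a'-a)t/2},\qquad \rho_a^n\,e(a,t)\le e(a,t+n)\le2\rho_a^n\,e(a,t). \tag{7}$$
For every $a>0$, we also have
$$e(a,t)\le D/t^2,\qquad s_a\,e(a,t)\le 2D/t^3. \tag{8}$$

---

**Run$(\tau,y_\tau,D)$**

*Initialization:* $a_{\tau-1}=+\infty$, $t_0=\tau$ and $t_{i+1}=t_i+\lceil\theta t_i\rceil$.

*For $t=\tau,\tau+1,\dots$:*

1. Compute $x_t=\mathsf T(y_t)$. If $t=\tau$, report $x_\tau$, and stop the whole method if $g_\tau=0$.
2. Let $a_t$ be the largest real $a\in[W/t,\,a_{t-1}]$ such that
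   - (T1) $r_t\le3\,e(a,t-1)$;
   - (T2) $U_a(t_i,t)\le e(a,t_i)^2$, in case $t=t_{i+1}$ for some $i\ge0$.
3. If there is no such $a$, exit and return $t$. Otherwise report $x_t$ and compute $y_{t+1}$ by (2).

---

The admissible set in step 2 is compact; for $t=\tau$ this is because $r_\tau>0$. Finding $a_t$ is a scalar problem and requires no evaluation of $\mathsf T$. Test (T2) needs only $x_{t_i}$, $v_{t_i}$ and two running sums.

Test (T1) forces the iterates to converge at the announced rate. Test (T2) detects a slightly excessive exponent before its effects accumulate. The next lemma, proved in Appendix A, shows that together they never reject the true exponent once $t$ is large enough.

**Lemma 5.** *The constants $\theta$ and $W$ can be chosen so that the following holds. Let $\mathsf T\in\mathcal P_\lambda$ with $\lambda<1$, and let $b=-\ln\nu(\lambda)$. Consider a run with $\tau\ge W$ and*
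$$0<\tau^3\|g_\tau\|\le De^{-b(\tau-1)}. \tag{9}$$
*Then $a_t\ge b$ whenever $a_t$ is defined, and the run does not exit at any $t$ with $bt\ge W$.*

### 4.2. ORIM: Online Relaxation and Inertia Method

---

**ORIM for a nonexpansive operator $\mathsf T$**

*First epoch:* set $\tau=W$. Compute and report $\mathsf T(x_0),\dots,\mathsf T^{W-1}(x_0)$. Then call
$$t=\text{Run}\big(\tau,\ \mathsf T^{W-1}(x_0),\ e^{2W}\tau^3\|\mathsf G(x_0)\|\big).$$

*Each later epoch:* set $\tau=2t$. Compute $h=h_\tau$ as in Lemma 1, then $y=\mathsf S_\tau(h)$ and $\mathsf T(y)$.

- If (1) holds, call $t=\text{Run}\big(\tau,\ y,\ e^{2W}\tau^3\|\mathsf G(y)\|\big)$, reusing $\mathsf T(y)$.
- Otherwise, report $h$ and set $t=\tau$.

---

Let $X_k$ be the last point reported after $k$ evaluations of $\mathsf T$, all evaluations being counted. If the method stops, $X_k$ stays at the fixed point it has found.

**Theorem 6.** *There are numerical constants $\theta$, $W$ and $C$ such that, in every dimension, for every nonexpansive $\mathsf T$ with $\operatorname{fix}\mathsf T\ne\emptyset$ and every $k\ge1$:*

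*i) the sequence $(X_k)$ converges to a point of $\operatorname{fix}\mathsf T$;*

*ii) $\|\mathsf T(X_k)-X_k\|\le CR/k$;*

*iii) if $\mathsf T\in\mathcal P_\lambda$ for some $\lambda\in(0,1)$, then*
$$\|X_k-x^\star\|\le C\,\big(1-\sqrt{1-\lambda}\big)^k\,R;$$

*iv) if $\mathsf T=\mathsf I-\nabla f\in\mathcal P_1$, then $f(X_k)-\min f\le CR^2/k^2$.*

*Proof.* Fix $\theta$ and $W$ as in Lemma 5. In this proof, $\lesssim$ hides numerical constants that may depend on them.

*Counting evaluations.* An epoch that ends with value $t$ costs at most $8\tau+1+t\le10t$ evaluations, and these values at least double from one epoch to the next. So the point $x_t$ of an epoch is computed at an evaluation number
$$k\le t+19\tau, \tag{10}$$
with $k=t$ in the first epoch. Once $x_t$ is reported, the next report comes either at the next evaluation or at the start of an epoch with parameter at most $2(t+1)$. Hence $k\lesssim t$ as long as $X_k=x_t$. Likewise, $k\lesssim\tau$ as long as $X_k=h_\tau$.

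*Size of an epoch.* Put $h=x_0$ in the first epoch. In every epoch, let $\delta=\operatorname{dist}(h,\operatorname{fix}\mathsf T)\le R$. When a run is called, we have
$$\|x_\tau-h\|\lesssim\delta,\qquad\|g_\tau\|\lesssim\delta/\tau^2,\qquad D\lesssim\tau\delta.$$
This follows from nonexpansiveness in the first epoch and from Lemma 3 i) in later ones. By (T1) and (8), every reported $x_t$ with $t>\tau$ satisfies
$$r_t\lesssim\tau\delta/t^2. \tag{11}$$
Summing over $t$, all points reported in the epoch lie within $O(\delta)$ of $h$. In particular, $\|X_k-\bar x\|\lesssim R$ for all $k$.

*Proof of ii).* We have $\|\mathsf G(x_t)\|\le\|g_t\|\lesssim R/t$ and $\|\mathsf G(h_\tau)\|\lesssim R/\tau$. The first $W$ reports have residual at most $2R$. The count above concludes.

*Proof of i).* If there are infinitely many epochs, then $h_\tau\to\bar x$ and $\delta\to0$, so $X_k\to\bar x$. If a run never exits, (11) shows that $(x_t)$ converges, and its limit is a fixed point by ii). Otherwise the method stops at a fixed point.

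*Proof of iii).* Put $b=-\ln\nu(\lambda)$, so that $\lambda\le2e^{-b}$. By Lemma 3 ii), every epoch calls a run. We may assume $g_\tau\ne0$ in each of them, since otherwise the method stops at $x^\star$ and only the earlier values of $k$, treated below, matter.

In the first epoch,
$$\|g_\tau\|\le\lambda^{W-1}\|\mathsf G(x_0)\|\le2^We^{-b(W-1)}\|\mathsf G(x_0)\|,$$
so (9) holds. If a run satisfying (9) exits at $t$, then $bt<W$ by Lemma 5. The next epoch therefore has $b\tau<2W$, and (9) holds again by the choice of $D$.

Thus every epoch but the first has $\tau<2W/b$, and there is a last epoch. Its run never exits, has $a_t\ge b$ throughout, and converges to $x^\star$. If $X_k=x_t$ belongs to this run and $bt\ge5$, then (T1) and (7) give
$$\|X_k-x^\star\|\le\sum_{l>t}r_l\le3\sum_{l>t}e(b,l-1)\lesssim\frac{e(b,t)}{s_b}\le Ds_b\,e^{-bt}.$$
If the last epoch is the first one, then $D\lesssim R$ and $k=t$. Otherwise $Ds_b\lesssim R\tau b\lesssim R$, and $b(k-t)\le38W$ by (10). In both cases the right-hand side is $\lesssim Re^{-bk}$.

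Two ranges of $k$ remain. For $k\le W$, we have $\|X_k-x^\star\|\le\lambda^kR\le2^We^{-bk}R$. For the other values, either $k$ precedes the last run, or $X_k=x_t$ with $bt<5$. Then $bk\lesssim1$ by (10), and $\|X_k-x^\star\|\lesssim R\lesssim Re^{-bk}$.

Item iv) is proved in Appendix B. ∎

**Remark 1.** In large dimension, the three rates are optimal up to the value of $C$: ii) by [19], iii) by Lemma 2, and iv) by [16]. The method stores a bounded number of vectors and is not told which case applies.

## 5. Consequences for Optimization Algorithms

**Gradient algorithm.** Let $f$ be $L$-smooth and $\mu$-strongly convex, with $\kappa=L/\mu>1$. Then $\mathsf I-\nabla f/L\in\mathcal P_{1-1/\kappa}$. Without $\mu$ and without function values, ORIM reaches $\|X_k-x^\star\|\le\varepsilon R$ as soon as
$$k\ge\frac{\ln(1/\varepsilon)+\ln C}{-\ln(1-1/\sqrt\kappa)}.$$
By Lemma 2, a method that knows $\mu$ needs the same number of gradients in the worst case, without the term $\ln C$. Ignorance of $\mu$ thus costs $O(\sqrt\kappa)$ additional gradients, whatever the accuracy.

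**Proximal point algorithm.** If $\varphi$ is closed, proper and $m$-strongly convex, then $\operatorname{prox}_\varphi\in\mathcal P_{1/(1+m)}$. ORIM has rate $1-\sqrt{m/(1+m)}$ without knowing $m$.

**Affine operators.** Let $\mathsf T(x)=Mx+d$, with $M$ symmetric and its eigenvalues in $[0,\lambda]\cup\{1\}$. All points generated stay in $x_0+\operatorname{range}(I-M)$, and on this affine space $\mathsf T$ belongs to $\mathcal P_\lambda$. So ORIM attains online the rate that [8] obtains by tuning inertia with $\lambda$ known. Krylov methods are faster on this subclass; Lemma 2 concerns nonlinear operators.

**Splitting methods.** The operators of the proximal gradient algorithm, of ADMM and of primal-dual methods are averaged in a suitable inner product, so i) and ii) apply to them. They need not be cyclically monotone, and we claim no linear rate for them.

## 6. Conclusion

A single online choice of relaxation and inertia converges for all nonexpansive operators with a fixed point, and is minimax optimal up to a universal factor on every class $\mathcal P_\lambda$. The result concerns worst-case complexity: the constants produced by the proof are large, and we have not tested the method numerically. Reducing these constants and extending iii) to splitting methods remain open.

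## Appendix A. Proof of Lemma 5

Assume $\theta\le1/20$ and $W\ge1/\theta$. Then
$$\theta t_i\le t_{i+1}-t_i\le2\theta t_i,\qquad t_{i+2}-t_i\le5\theta t_i.$$
In this appendix, the constants hidden in $\lesssim$ and $O(\cdot)$ are absolute and do **not** depend on $\theta$ or $W$. The symbols $\rho,s,\beta,c,U$ without subscript refer to the exponent $b$. We write $E_l=e(b,l)$ and $\Delta_l=a_l-b$.

We argue by induction on $t$. Suppose that $x_t$ has been computed and that $a_l\ge b$ for $\tau\le l<t$. If $bt<W$, every admissible exponent exceeds $b$, and there is nothing to prove. So let $bt\ge W$. Then $b\in[W/t,a_{t-1}]$, and it suffices to show that $b$ passes the tests at step $t$.

Let $i_0$ be the first index with $bt_{i_0}\ge W/2$. If $i_0>0$, then
$$bt_{i_0+1}<(1+2\theta)^2\,W/2\le2W/3,\qquad\text{so that } t>t_{i_0+1}. \tag{12}$$
All time indices $j,l,n,n'$ below lie between $t_{i_0}$ and $t$. For such indices, (7) applies and
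$$1/s\le1+1/b\le3l/W. \tag{13}$$
For $t_i<t$, put $\xi_i=\min(1,t_i\Delta_{t_i})$.

**Step 1: a priori bounds.** For $l<t$, test (T1), (7) and (3) give
$$r_l\le3E_{l-1}\,e^{-\Delta_l(l-1)/2},\qquad\|v_l\|\le\rho\,r_l\le3E_l. \tag{14}$$
Step $t$ has not been tested yet. If $t>\tau$, then $y_t-y_{t-1}=v_{t-1}-g_{t-1}$ and $\lambda\le2\rho$, so $\|d_t\|\le4\rho\,r_{t-1}$. Since $g_t=v_{t-1}-d_t$, we get $r_t\le9\rho\,r_{t-1}\lesssim E_{t-1}$. Summing geometric series, for $j\le n$,
$$\|x_j-x_n\|\lesssim E_j/s,\qquad\sum_{l=j+1}^nr_l^2\lesssim E_j^2/s. \tag{15}$$

**Step 2: moving the reference point.** We claim that, for $j<n\le n'$,
$$|U(j,n')-U(j,n)|\lesssim E_jE_n. \tag{16}$$
For the terms of (5) with coefficient $2c$ or $c^2/2$, this follows from (14), (15) and $c\le2s$.

It remains to bound $\sum_{l=n+1}^{n'}\langle g_l,d_l\rangle$. Its last term is $O(E_n^2)$. The other terms have $l<t$ and telescope by (4), with boundary terms $O(E_n^2)$ and errors $O(s_{a_l}r_l^2)$. Now $s_{a_l}\le s+\Delta_l$, and $\Delta_le^{-\Delta_l(l-1)}\lesssim1/l\lesssim s$ by (13). So (14) gives $s_{a_l}r_l^2\lesssim sE_{l-1}^2$, and these errors sum to $O(E_n^2)$. This proves (16).

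**Step 3: the cost of an excessive exponent.** For $a\ge b$, both $|\rho_a-\rho|$ and $|\beta_a-\beta|$ are at most $3\rho(a-b)$. For $t_{i_0}<l<t$, (14) then gives
$$\|v_l-\hat v_l\|\le3\rho\,\Delta_lr_l\lesssim E_l\min(\Delta_l,1/l).$$
For $n\ge l$, the quantities $\|v_l\|$, $\|\hat v_l\|$ and $c\|x_l-x_n\|$ are all $O(E_l)$. Lemma 4 therefore yields
$$U(l,n)\le\rho^2U(l-1,n)+O\big(E_l^2\min(\Delta_l,1/l)\big).$$
For $l>t_i$, we have $\min(\Delta_l,1/l)\le\xi_i/t_i$, because the exponents are nonincreasing. Iterating and using (7), we obtain
$$U(l,n)\le\rho^{2(l-t_i)}\big(U(t_i,n)+O(\theta\xi_i)\,E_{t_i}^2\big)\qquad(i\ge i_0,\quad t_i\le l\le n\le t_{i+2},\quad l<t). \tag{17}$$

**Step 4: an excessive exponent leaves a margin.** For $i\ge i_0$ with $t_{i+1}\le t$, define
$$\sigma_i=\min\Big(\frac12,\ 1-\frac{U(t_i,t_{i+1})}{E_{t_i}^2}\Big).$$
We claim that, for $W$ large enough,
$$\sigma_i\ge\xi_{i+1}/3\qquad\text{whenever }t_{i+1}<t. \tag{18}$$
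Put $j=t_i$, $n=t_{i+1}$, $a=a_n$ and $\Delta=\Delta_n$. For $j<l\le n$, we have $a_l\ge a$, so $r_l\le3e(a,l-1)$. Hence
$$\|v_j\|\lesssim e(a,j),\qquad\|x_j-x_n\|\lesssim e(a,j)/s_a,\qquad\sum_{l=j+1}^nr_l^2\lesssim e(a,j)^2/s_a.$$
Also $0\le c_a-c\le2\Delta$ and $0\le c_a^2-c^2\le8s_a\Delta$. By (5) and (13),
$$|U_a(j,n)-U(j,n)|\lesssim\Delta\,e(a,j)^2/s_a\lesssim(\Delta j/W)\,e(a,j)^2.$$
The exponent $a$ passed (T2) at step $n$. With (7) and $n\le1.1j$, this gives, for $W$ large,
$$U(j,n)\le E_j^2\exp\big(-\Delta j+O(\Delta j/W)\big)\le E_j^2\,e^{-\Delta n/2}.$$
Since $1-e^{-x/2}\ge\min(1,x)/3$ for $x\ge0$, (18) follows.

**Step 5: the margin pays for the cost.** We show by induction on $i$ that
$$\sigma_i\ge\xi_i/6\qquad\text{for all }i\ge i_0\text{ with }t_{i+1}\le t. \tag{19}$$

*Base case when $i_0>0$.* By (12), $t_{i_0+1}\Delta_{t_{i_0+1}}\ge W/3\ge1$. So $\xi_{i_0+1}=1$, and $\sigma_{i_0}\ge1/3$ by (18).

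*Base case when $i_0=0$.* By (9), $E_{\tau-1}\ge s^2\tau^3\|g_\tau\|/2$. With (13), this gives
$$\|g_\tau\|\le54\,W^{-3}s\,E_{\tau-1}. \tag{20}$$
The second part of Lemma 4 and (15) now give $U(\tau,n)\le O(W^{-3})E_\tau^2\le E_\tau^2/2$ for $W$ large. So $\sigma_0=1/2$ if $t_1\le t$. By (17), for $\theta$ small, we also have
$$U(l,n)\le E_l^2\qquad(\tau\le l\le n\le t_1,\quad l<t). \tag{21}$$

*Inductive step.* Suppose that (19) holds for $i$ and that $t_{i+1}<t$. Put $w=bt_i\ge W/2$, so that $E_{t_{i+1}}\lesssim e^{-\theta w}E_{t_i}$. Let $t_{i+1}\le l\le n\le t_{i+2}$ with $l<t$. By (16) and (17), there is an absolute constant $C_0$ such that
$$U(l,n)\le\rho^{2(l-t_i)}E_{t_i}^2\,\big(1-\sigma_i+C_0\theta\xi_i+C_0e^{-\theta w}\big).$$

We now fix the constants. First take $\theta\le1/(12C_0)$, small enough for (21). Then take $W$ large enough for the preceding requirements and so that $C_0e^{-\theta w}\le\theta/(2w)$ for all $w\ge W/2$.

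By (19), $C_0\theta\xi_i\le\sigma_i/2$. Since $1-\sigma_i/2\ge1/2$, the last factor above is at most $(1-\sigma_i/2)\,e^{\theta/w}$. On the other hand, $l\ge(1+\theta)t_i$ gives
$$\rho^{2(l-t_i)}E_{t_i}^2=E_l^2\exp\Big(\frac2{bl}-\frac2w\Big)\le E_l^2\,e^{-\theta/w}.$$
Therefore
$$U(l,n)\le(1-\sigma_i/2)\,E_l^2\qquad(t_{i+1}\le l\le n\le t_{i+2},\quad l<t). \tag{22}$$
If $t_{i+2}\le t$, take $l=t_{i+1}$ and $n=t_{i+2}$. With (18), we get $\sigma_{i+1}\ge\sigma_i/2\ge\xi_{i+1}/6$. This proves (19).

**Step 6: the exponent $b$ passes the tests.** If $t=t_{i+1}$, then $i\ge i_0$ by (12), and $\sigma_i\ge0$ is exactly (T2). If $t=\tau$, then $i_0=0$, and (T1) follows from (20).

If $t>\tau$, then (21) or (22) applies with $l=t-1$ and $n\in\{t-1,t\}$. With Lemma 4, this gives
$$\|v_{t-1}\|^2=U(t-1,t-1)\le E_{t-1}^2,\qquad\|\hat v_t\|^2=\hat U(t,t)\le\rho^2U(t-1,t)\le\rho^2E_{t-1}^2.$$
Finally, $(\beta+\rho)g_t=\beta v_{t-1}-\hat v_t$ and $(\beta+\rho)d_t=\rho v_{t-1}+\hat v_t$. Hence
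$$r_t\le\|v_{t-1}\|+2\|\hat v_t\|/\rho\le3E_{t-1},$$
which is (T1). ∎

## Appendix B. Proof of Theorem 6 iv)

Constants may again depend on $\theta$ and $W$. For $k\le W$, the bound follows from $f(X_k)-\min f\le\frac12\|X_k-\bar x\|^2\le R^2/2$.

For $k>W$, Lemma 3 ii) shows that $X_k$ is a point $x_t$ of some run, with $k\lesssim t$. Since $f\le\varphi$ and $\min f=\varphi(\bar x)$, it suffices to prove $\varphi(x_t)-\varphi(\bar x)\lesssim R^2/t^2$.

For $\tau<l\le t$, test (T1), (8) and $D\lesssim\tau R$ give
$$\|v_l\|\le r_l\lesssim R/l,\qquad s_{a_l}r_l\lesssim R/l^2.$$
By convexity, $\varphi(x_l)-\varphi(x_{l-1})\le\langle g_l,d_l\rangle$ and $\varphi(x_j)-\varphi(\bar x)\le\langle g_j,x_j-\bar x\rangle$. Summing with (4), we obtain for $\tau\le j\le t$
$$\varphi(x_t)-\varphi(\bar x)\le\langle g_j,x_j-\bar x\rangle+O(R^2/j^2). \tag{23}$$

If $t\le2\tau$, take $j=\tau$ and use $\|g_\tau\|\lesssim R/\tau^2$ and $\|x_\tau-\bar x\|\lesssim R$.

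If $t>2\tau$, the first identity in (4) and a summation by parts give
$$2\sum_{t/2<j\le t}\langle g_j,x_j-\bar x\rangle=\sum_{t/2<j\le t}\langle v_{j-1},d_j\rangle+O(R^2/t)=O(R^2/t).$$
Averaging (23) over these values of $j$ concludes. ∎
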